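\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\D}{\partial}
\newcommand{\bs}{\backslash}
\newcommand{\mel}{\mathbf m}
\newcommand{\wt}{\widetilde}
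\DeclareMathOperator{\kin}{kin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Hearing a negatively curved surface from one geodesic]{Hearing a negatively curved surface, up to finite covers, from one geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A marimba is a closed negatively curved surface with a simple geodesic multicurve labeled by notes. A geodesic plays a note whenever it crosses the multicurve. We prove that the melody of a single dense geodesic ray determines the marimba up to finite covers. This classifies isomelodic marimbas and answers questions which Battista and Souto asked for hyperbolic surfaces. We deduce that the largest family of isomelodic orientable marimbas of genus $g$ has $g^{2g}e^{O(g)}$ members, and we obtain sharp forms of generic uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

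Kac's question about hearing the shape of a drum \cite{Kac} has two classical answers for closed hyperbolic surfaces. The spectrum does not always determine the surface, by the examples of Vign\'eras \cite{Vigneras} and Sunada \cite{Sunada}, but it does so generically, by a theorem of Wolpert \cite{Wolpert}. One can also listen to trajectories instead of eigenvalues, as was done for polygonal billiards in \cite{DELS}. Battista and Souto \cite{BS} recently proposed a way to do this on a hyperbolic surface, and they too found both exceptions and generic uniqueness. All their exceptions come from finite covers, and they asked whether there are others. We show here that there are none, even in variable curvature.

A {\em marimba} $(X,\Gamma)$ consists of a closed connected smooth Riemannian surface $X$ of negative curvature and a non-empty finite union $\Gamma$ of disjoint simple closed geodesics, each labeled by a note. The surface need not be orientable, and a note may be used more than once. The {\em hyperbolic marimbas} of \cite{BS} are those with curvature $-1$ and no repeated notes. Isometries and covers of marimbas are required to respect the metrics, the multicurves and the notes.

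The {\em melody} $\mel(v)$ of $v\in T^1X$ is the set of pairs $(t,\eta)$ such that the geodesic with initial vector $v$ crosses transversally, at time $t\in\R$, a component of $\Gamma$ labeled $\eta$. Its part with $t>0$ is the {\em positive melody}. The following notions are taken from \cite{BS}.

\begin{defi}
A {\em motif} consists of notes $\eta_0,\dots,\eta_k$, times $0<t_1<\dots<t_k$, and a tolerance $\epsilon>0$. A vector {\em plays it at time $t$} if its melody contains $\eta_0,\dots,\eta_k$ consecutively, at times $t,t+s_1,\dots,t+s_k$ with $s_i\in[t_i,t_i+\epsilon]$. The {\em frequency} of the motif is the almost sure value, with respect to the Liouville measure, of
$$\lim_{T\to\infty}\frac1T\,\#\{t\in[0,T]: v\text{ plays the motif at time }t\}.$$
Two marimbas are {\em isomelodic} if every motif has the same frequency in both.
\end{defi}

Battista and Souto prove three theorems about hyperbolic marimbas \cite[Theorems 1.1--1.3]{BS}. First, two of them are isomelodic if and only if there is an absolutely continuous, melody preserving map between their unit tangent bundles. Second, an orientable one is isomelodic to only finitely many orientable ones of the same genus; no bound is given. Third, outside a negligible subset of moduli space this finite set is a single point. The last two results rely on Le Quellec's work on the orthospectrum \cite{LQ} and on Wolpert's method, for which see also \cite{BLS}.

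We take a different route and reconstruct the universal cover. The components of the preimage of $\Gamma$ in $\wt X$ will be called {\em walls}, and each of them inherits a note.

\begin{defi}
A {\em congruence} from $(X,\Gamma)$ to $(X',\Gamma')$ is an isometry $\wt X\to\wt X'$ which induces a note preserving bijection between the walls. The {\em symmetry group} $G$ of $(X,\Gamma)$ is its group of self-congruences.
\end{defi}

Our main result is that one geodesic suffices to produce a congruence.

\begin{thm}\label{thm one}
Let $(X,\Gamma)$ and $(X',\Gamma')$ be marimbas. Suppose that $v\in T^1X$ has dense forward orbit and that $v'\in T^1X'$ has the same positive melody as $v$. Then there is a congruence which sends a lift of $v$ to a lift of $v'$.
\end{thm}

Nothing further is assumed about $v'$ or about the topology of $X'$. Some hypothesis on $v$ is needed, since a closed geodesic which crosses $\Gamma$ once reveals only its length and one note. The same method gives a complete description of isomelodic marimbas.

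\begin{thm}\label{thm classification}
For two marimbas $(X,\Gamma)$ and $(X',\Gamma')$ the following are equivalent:
\begin{enumerate}
\item They are isomelodic.
\item Every motif of positive frequency in $(X,\Gamma)$ is played by some vector in $T^1X'$.
\item There is a congruence between them.
\item They have a common finite cover.
\end{enumerate}
The isometry classes of marimbas isomelodic to $(X,\Gamma)$ correspond bijectively to the conjugacy classes of torsion-free finite index subgroups of its symmetry group.
\end{thm}

In particular, the surfaces underlying isomelodic marimbas are always commensurable. This answers \cite[Question 3]{BS} and is a converse to the orbifold construction of \cite[Section 5.5]{BS}, provided that one admits mirrors and cone points of any order. We also get a positive answer to \cite[Question 1]{BS}, which is the case $\chi(X)=\chi(X')$ of the following.

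\begin{cor}\label{cor measure}
Let $(X,\Gamma)$ and $(X',\Gamma')$ be isomelodic. There is an almost everywhere defined measurable map $T^1X\to T^1X'$ preserving both the melodies and the Liouville probability measures if and only if $\chi(X')$ divides $\chi(X)$.
\end{cor}

We turn to finiteness. Let $N(g)$ be the supremum of the sizes of families of pairwise isomelodic, pairwise non-isometric orientable marimbas of genus $g$.

\begin{thm}\label{thm count}
There is a universal constant $C$ such that for all $g\ge2$ we have
$$\frac{((g-2)!)^2}{168}\le N(g)\le (Cg)^{2g}.$$
In particular $\log N(g)=2g\log g+O(g)$.
\end{thm}

The lower bound already holds in the setting of \cite{BS}, where families of exponential size were built out of non-orientable surfaces.

\begin{ex}\label{ex many}
For every $g\ge2$ there are at least $((g-2)!)^2/168$ pairwise isomelodic, pairwise non-isometric orientable hyperbolic marimbas of genus $g$ in which $\Gamma$ is a single curve.
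\end{ex}

As for generic uniqueness, the negligible set can be replaced by an explicit closed set of codimension $2g-2$. Moreover, one can say what happens when the genus is not prescribed.

\begin{thm}\label{thm generic}
The moduli space $\CM_g$ contains a closed set $\CZ_g$, which is a finite union of analytic images of manifolds of real dimension at most $4g-4$, with the following property. If $X\notin\CZ_g$ and $\Gamma$ is arbitrary, then every orientable marimba of genus $g$ isomelodic to $(X,\Gamma)$ is isometric to it. If moreover $X$ is not hyperelliptic, then every orientable marimba isomelodic to $(X,\Gamma)$ covers it.
\end{thm}

With enough notes, there are no exceptional metrics at all.

\begin{thm}\label{thm notes}
Let $(X,\Gamma)$ be an orientable marimba of genus $g$ with $k$ different notes. If $k\ge 2g-1$, then every orientable marimba of genus $g$ isomelodic to $(X,\Gamma)$ is isometric to it. If $k\ge2g$, then every orientable marimba isomelodic to $(X,\Gamma)$ covers it.
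\end{thm}

Since $3g-3\ge2g-1$, isomelodic orientable hyperbolic marimbas given by pants decompositions are isometric. This was left open in \cite[Section 5.2]{BS}. Neither the dimension $4g-4$ nor the threshold $2g-1$ can be lowered:

\begin{ex}\label{ex sharp}
For every $g\ge2$ there is a $(4g-4)$-dimensional family of orientable hyperbolic marimbas of genus $g$ with $2g-2$ notes, almost every member of which is isomelodic to a non-isometric orientable hyperbolic marimba of genus $g$.
\end{ex}

Here is the plan of the paper. Section \ref{sec prelim} collects background. In Section \ref{sec duets} we show that, over an open dense set, the pairs of vectors with the same melody form a finite cover of both unit tangent bundles. The starting point is the idea from \cite[Lemma 3.1]{BS} of locating a vector by three consecutive notes. Our use of it resembles the matching functions of Gogolev and Rodriguez Hertz \cite{GRH}. Section \ref{sec hopf} contains the main argument. In the spirit of Hopf \cite{Hopf}, we follow this cover along stable and unstable leaves, and we prove that this yields one homeomorphism between the circles at infinity. The marked length spectrum rigidity theorem of Otal \cite{Otal} and Croke \cite{Croke} then turns it into an isometry. Theorems \ref{thm one} and \ref{thm classification} follow in Section \ref{sec proofs}. The remaining results are statements about covers of an orbifold, and are proved in Sections \ref{sec orbifold}--\ref{sec generic}.

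\section{Preliminaries on geodesics and walls}\label{sec prelim}

In this section we fix notation and state the results we will use; see \cite{Ballmann} for the basic geometry of negative curvature. Throughout, objects associated to $(X',\Gamma')$ carry a prime.

\subsection{The geodesic flow}
Let $\Pi$ be the deck group of $\wt X\to X$ and $\D$ the circle at infinity of $\wt X$, on which $\Pi$ acts faithfully. We write $\rho_t$ for all geodesic flows and $c_v$ for the geodesic with initial vector $v$. The map
\begin{equation}\label{eq continuity}
T^1\wt X\times[-\infty,\infty]\to\wt X\cup\D,\qquad (v,t)\mapsto c_v(t)
\end{equation}
is continuous. The flow on $T^1X$ preserves the smooth kinematic measure $\kin$, whose normalization is the Liouville probability measure, and it is ergodic. By the ergodic theorem, the frequency of a motif exists and equals the Liouville average of the number of times it is played during $[0,1)$. Hence frequencies do not change under finite covers, and a motif played by all vectors of a non-empty open set has positive frequency.

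Call $y\in\D$ {\em transitive} if some ray ending at $y$ projects to a dense forward orbit in $T^1X$. All rays ending at $y$ then do so. The transitive points form a dense $G_\delta$ subset of $\D$, and endpoints of walls are not transitive.

\subsection{The space of geodesics}
The space $\CG=T^1\wt X/\R$ of oriented geodesics is a smooth surface. Taking backward and forward endpoints identifies it with $\{(x,y)\in\D\times\D: x\ne y\}$. The horocycle foliations of a closed negatively curved surface are $C^1$ \cite{HP}. Therefore the two coordinate foliations of $\CG$ are transverse $C^1$ foliations, and reversing geodesics exchanges them. It follows that $\D$ has a $C^1$ structure for which this identification is a $C^1$ diffeomorphism. We fix a $C^1$ parametrization of $\D$ by $\R/\Z$.

Writing $\kin=\lambda\otimes dt$ defines a smooth positive measure $\lambda$ on $\CG$, the Liouville current. Thus
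$$d\lambda=\kappa(x,y)\,dx\,dy\quad\text{with $\kappa$ continuous and positive on $\CG$.}$$
By Crofton's formula \cite{Santalo,Otal}, the geodesics crossing a geodesic segment of length $\ell$ have $\lambda$-measure $4\ell$. So if $\gamma\in\Pi$ is non-trivial, $\ell(\gamma)$ is its translation length, and $\CG_\gamma$ is the set of geodesics crossing its axis, then
\begin{equation}\label{eq crofton}
\lambda(\langle\gamma\rangle\bs\CG_\gamma)=4\,\ell(\gamma).
\end{equation}
Recall also that axes are dense in $\CG$. We use marked length spectrum rigidity in the following form.

\begin{named}{Theorem (Otal \cite{Otal}, Croke \cite{Croke})}
Let $Y,Y'$ be closed orientable surfaces of negative curvature, and let $\theta$ be an isomorphism between the deck groups of their universal covers which preserves translation lengths. Then there is a $\theta$-equivariant isometry $\wt Y\to\wt Y'$.
\end{named}

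\subsection{Walls}
Since $\Gamma$ has a tubular neighborhood, distinct walls are at distance at least some $\delta>0$. Hence they have no common endpoint and a unique common perpendicular. A compact set meets only finitely many walls, so the oriented walls form a closed discrete subset of $\CG$.

\begin{lem}\label{lem walls}
Every non-empty open interval in $\D$ contains both endpoints of some wall. Moreover, $\Pi$ has finite index in the symmetry group $G$.
\end{lem}
\begin{proof}
Fix a wall $L$. Take $\gamma\in\Pi$ whose attracting point lies in the interval and whose repelling point is not an endpoint of $L$. Then $\gamma^nL$ works for large $n$.

For large $\ell$, the initial vectors of the common perpendiculars of length at most $\ell$ between walls form a non-empty $G$-invariant set consisting of finitely many $\Pi$-orbits. At most two isometries fix a given unit vector, so $[G:\Pi]<\infty$.
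\end{proof}

In particular, $G$ acts properly discontinuously on $\wt X$.

\section{Pairs of vectors with the same melody}\label{sec duets}

From now on we fix two marimbas $(X,\Gamma)$ and $(X',\Gamma')$. If $v\in T^1X$ is not tangent to $\Gamma$, then all intersections of $c_v$ with $\Gamma$ are transverse. This has the following consequence:
\begin{quote}
($*$) If $v$ is not tangent to $\Gamma$ and plays no note at times $a$ and $b$, then all vectors near $v$ play the same sequence of notes during $[a,b]$, at times which depend smoothly on the vector.
\end{quote}

Let $\Sigma\subset T^1X$ be the set of vectors which play a note at time $0$, a note at some negative time, and a note at some positive time. By ($*$), this is a smooth surface transverse to the flow, and the map
$$\tau=(\tau_-,\tau_+):\Sigma\to\R^2$$
is smooth, where $-\tau_-$ and $\tau_+$ are the times of the previous and of the next note.

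\begin{lem}\label{lem tau}
The map $\tau$ is proper and its image has non-empty interior.
\end{lem}
\begin{proof}
Suppose that $\tau(v_n)$ is bounded. After passing to a subsequence, there are lifts $\tilde v_n\to\tilde v$ based on a fixed wall $L$, for which the previous wall $L_-$ and the next wall $L_+$ do not depend on $n$. Then $c_{\tilde v}$ meets $L_-$ at a negative time and $L_+$ at a positive time. So it is not a wall, and $\tilde v$ projects into $\Sigma$. This proves properness.

Now fix a wall $L$ and consider the geodesics which cross it orthogonally in a given direction. Both of their endpoints vary continuously and injectively with the foot on $L$. By Lemma \ref{lem walls}, an open dense set of these geodesics cross other walls both before and after $L$. Only countably many are orthogonal to a second wall. We can thus find $v\in\Sigma$ orthogonal to $\Gamma$ whose previous and next crossings are not orthogonal.

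We claim that $d\tau_v$ is injective. A vector in its kernel determines a Jacobi field $Y$ along $c_v$. Since $Y$ comes from a variation through unit speed geodesics, $\langle Y,\dot c_v\rangle$ is constant. This constant is zero because $Y(0)$ is tangent to $\Gamma$. The two crossing times are stationary, so $Y(-\tau_-(v))$ and $Y(\tau_+(v))$ are tangent to $\Gamma$. They are also orthogonal to $c_v$, and so they vanish by the choice of $v$. As there are no conjugate points, $Y=0$. Hence $\tau$ is a local diffeomorphism at $v$.
\end{proof}

The critical values of $\tau$ and $\tau'$ form a closed set by properness, and a null set by Sard's theorem. Choose an open disk $B_0\subset\tau(\Sigma)$ which avoids them. Over $B_0$ both maps are proper local diffeomorphisms, and hence trivial finite covers. Denote their inverse branches by
$$u_1,\dots,u_a:B_0\to\Sigma\quad\text{and}\quad u'_1,\dots,u'_b:B_0\to\Sigma',$$
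where $a\ge1$ and $b\ge0$. By ($*$), each set $\{z\in B_0:\mel(u_i(z))=\mel(u_j'(z))\}$ is closed in $B_0$, so its boundary is nowhere dense. Choose an open disk $B\subset B_0$ which misses these finitely many boundaries. Since $B$ is connected, for all $i$ and $j$ we get:
\begin{equation}\label{eq all or nothing}
\text{if }\mel(u_i(z))=\mel(u'_j(z))\text{ for one }z\in B,\text{ then this holds for all }z\in B.
\end{equation}

Let $\Omega\subset T^1X$ and $\Omega'\subset T^1X'$ consist of the vectors whose melody contains three consecutive notes whose pair of time gaps lies in $B$. These sets are open and flow invariant. Define the set of {\em duets} by
$$D=\{(v,v')\in\Omega\times\Omega':\mel(v)=\mel(v')\},$$
and let $p:D\to\Omega$ and $q:D\to\Omega'$ be the projections. The set $D$ may be empty. It is invariant under the diagonal flow.

\begin{lem}\label{lem cover}
The set $D$ is a smooth manifold, and $p,q$ are smooth covering maps with finite (possibly empty) fibers. The positive function $\jmath$ on $D$ defined by $q^*\kin'=\jmath\cdot p^*\kin$ is locally constant.
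\end{lem}
\begin{proof}
Every point of $\Omega$ has a neighborhood parametrized by $(t,z)\mapsto\rho_t(u_i(z))$ for some $i$, with $z\in B$. If $v'$ has the same melody as $\rho_t(u_i(z))$, then $\rho_{-t}(v')$ lies in $(\tau')^{-1}(z)$, so $v'=\rho_t(u_j'(z))$ for a unique $j$. By \eqref{eq all or nothing}, the set of $j$ which occur does not depend on $(t,z)$. Over this neighborhood, $D$ is therefore a finite disjoint union of graphs of local diffeomorphisms. The same reasoning applies to $q$.

The function $\jmath$ is continuous and flow invariant. The preimage under $p$ of a dense orbit is dense in $D$ and consists of finitely many orbits. So $\jmath$ takes only finitely many values.
\end{proof}

Our first two theorems will be short consequences of the following fact.

\begin{prop}\label{prop key}
For every $(v,v')\in D$ and all lifts $\tilde v,\tilde v'$ there is a congruence $\Psi$ with $d\Psi(\tilde v)=\tilde v'$.
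\end{prop}

\section{From duets to congruences}\label{sec hopf}

In this section we prove Proposition \ref{prop key}, so we assume that $D\neq\varnothing$. The roles of the two marimbas are then symmetric.

Let $\wt D\subset T^1\wt X\times T^1\wt X'$ be the preimage of $D$, and $\CD$ its quotient by the diagonal flow. Let $\CU\subset\CG$ and $\CU'\subset\CG'$ be the open sets of geodesics which project to orbits in $\Omega$ and $\Omega'$. Lifting Lemma \ref{lem cover} and restricting it to local transversals of the flows, we get smooth covering maps
$$p:\CD\to\CU\quad\text{and}\quad q:\CD\to\CU'\qquad\text{with}\quad q^*\lambda'=\jmath\cdot p^*\lambda,$$
where $\jmath$ is locally constant. Every fiber of $p$ is a finite union of $\Pi'$-orbits, and every fiber of $q$ is a finite union of $\Pi$-orbits. Since $\Omega$ is open, invariant and non-empty, {\em every geodesic with a transitive endpoint belongs to $\CU$}. The same holds for $\CU'$.

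\subsection*{The local picture}
Let $r\in\CD$ be represented by $(v,v')\in\wt D$. If $c_v$ crosses a wall $L$ at time $t$, then $c_{v'}$ crosses at time $t$ a wall with the same note. We denote this wall by $\mu_r(L)$. By transversality, $r\mapsto\mu_r(L)$ is locally constant on the open set where it is defined.

\begin{lem}\label{lem asymptotic}
Let $(r_\epsilon)_{\epsilon\in[0,1]}$ be a path in $\CD$ and $L$ a wall crossed by $p(r_\epsilon)$ for all $\epsilon>0$. Set $L'=\mu_{r_1}(L)$. If the forward endpoint of $p(r_0)$ is an endpoint of $L$, then the forward endpoint of $q(r_0)$ is an endpoint of $L'$. The same holds for backward endpoints.
\end{lem}
\begin{proof}
Lift the path to $(v_\epsilon,v'_\epsilon)\in\wt D$. For $\epsilon>0$ there is $t_\epsilon$ with $c_{v_\epsilon}(t_\epsilon)\in L$ and $c_{v'_\epsilon}(t_\epsilon)\in L'$. The geodesic $c_{v_0}$ belongs to $\CU$, so it is not a wall. Being forward asymptotic to $L$, it is disjoint from $L$, and its backward endpoint is not an endpoint of $L$. The continuity of \eqref{eq continuity} thus forces $t_\epsilon\to+\infty$ as $\epsilon\to0$. Using the same continuity in $\wt X'$, we see that the points $c_{v'_\epsilon}(t_\epsilon)\in L'$ converge to the forward endpoint of $c_{v'_0}$. The backward case is identical.
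\end{proof}

\begin{lem}\label{lem product}
Let $I,J\subset\D$ be open intervals with $I\times J\subset\CU$, and let $s:I\times J\to\CD$ be a continuous section of $p$. Then $q(s(x,y))=(f_-(x),f_+(y))$, where $f_-$ and $f_+$ are $C^1$ maps with non-vanishing derivative.
\end{lem}
\begin{proof}
Write $q\circ s=(F_-,F_+)$. Let $L$ be a wall whose endpoints $a,b$ both lie in $J$, and let $J_L\subset J$ be the open interval between them. All geodesics in the connected set $I\times J_L$ cross $L$, so the wall $L'=\mu_{s(x,y)}(L)$ is constant there. By Lemma \ref{lem asymptotic}, $F_+(x,a)$ is an endpoint of $L'$ for every $x\in I$. It is therefore independent of $x$. Such points $a$ are dense in $J$ by Lemma \ref{lem walls}, so $F_+$ depends only on $y$. Similarly, $F_-$ depends only on $x$. The regularity follows because $q\circ s$ is a local diffeomorphism.
\end{proof}

\subsection*{Following a leaf}
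Lemma \ref{lem product} lets us extend a duet along a whole stable or unstable leaf.

\begin{lem}\label{lem leaf}
Let $r\in\CD$ be such that the forward endpoints $y$ of $p(r)$ and $y'$ of $q(r)$ are transitive. Let $s:(\D\setminus\{y\})\times\{y\}\to\CD$ be the continuous section of $p$ through $r$. Then there is a homeomorphism $\varphi:\D\to\D'$ with $\varphi(y)=y'$ such that:
\begin{itemize}
\item $q(s(x,y))=(\varphi(x),y')$ for all $x\ne y$, and $\varphi$ is a $C^1$ diffeomorphism away from $y$;
\item $\varphi$ induces a note preserving bijection between the walls, and $\mu_{s(x,y)}(L)=\varphi(L)$ whenever $(x,y)$ crosses $L$.
\end{itemize}
The analogous statement holds for backward endpoints.
\end{lem}
\begin{proof}
The section $s$ exists because its domain is an interval contained in $\CU$. By Lemma \ref{lem product} we have $q(s(x,y))=(\varphi(x),y')$ for a local $C^1$ diffeomorphism $\varphi:\D\setminus\{y\}\to\D'\setminus\{y'\}$. Symmetrically, there is a section $s'$ of $q$ over $(\D'\setminus\{y'\})\times\{y'\}$ through $r$, and $p\circ s'$ takes values in $(\D\setminus\{y\})\times\{y\}$. Uniqueness of lifts gives $s'\circ q\circ s=s$ and $s\circ p\circ s'=s'$. Hence $q\circ s$ and $p\circ s'$ are inverse to each other. So $\varphi$ is a diffeomorphism, and it extends to a homeomorphism of the circles.

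Let $L$ be a wall. Its endpoints $a,b$ differ from $y$, and $(x,y)$ crosses $L$ exactly when $x$ lies between $a$ and $b$ in $\D\setminus\{y\}$. On this interval $L'=\mu_{s(x,y)}(L)$ is constant. By Lemma \ref{lem asymptotic}, the distinct points $\varphi(a)$ and $\varphi(b)$ are the endpoints of $L'$. By symmetry, $\varphi^{-1}$ also sends walls to walls.
\end{proof}

\subsection*{Comparing the leaves}
The set $\CU$ need not be simply connected, so different leaves could a priori give different homeomorphisms. We show next that they do not. The idea is that the Liouville current makes them vary continuously with the leaf, while the walls prevent them from moving.

Fix $r_0\in\CD$ such that the four endpoints of $p(r_0)=(x_0,y_0)$ and $q(r_0)=(x_0',y_0')$ are transitive, and set $c=\jmath(r_0)$. Let $s_0$ be the section of $p$ over $\{x_0\}\times(\D\setminus\{x_0\})$ through $r_0$. Lemma \ref{lem leaf} yields a homeomorphism $f:\D\to\D'$ with
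$$q(s_0(x_0,y))=(x_0',f(y))\quad\text{and}\quad f(x_0)=x_0'.$$
The set $T$ of those $y\ne x_0$ for which both $y$ and $f(y)$ are transitive contains $y_0$, and it is dense by Baire's theorem. For $y\in T$, let $s^y$ be the section over $(\D\setminus\{y\})\times\{y\}$ through $s_0(x_0,y)$, and let $f_y:\D\to\D'$ be the associated homeomorphism. Note that
$$f_y(x_0)=x_0'\quad\text{and}\quad f_y(y)=f(y).$$

Given $y\in T$ and $x\ne y$, compactness provides open intervals $I\ni x_0,x$ and $J\ni y$ with $I\times J\subset\CU$. The section over $I\times J$ through $s_0(x_0,y)$ agrees with $s_0$ on $\{x_0\}\times J$ and with $s^y$ on $I\times\{y\}$. By Lemma \ref{lem product}, its composition with $q$ is $f_y\times f$. Its image lies in the connected component of $r_0$, where $\jmath=c$. We conclude that
\begin{equation}\label{eq jacobian}
\kappa'\big(f_y(x),f(y)\big)\cdot|\dot f_y(x)|\cdot|\dot f(y)|=c\cdot\kappa(x,y)\qquad\text{for all }y\in T,\ x\neq y.
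\end{equation}

\begin{lem}\label{lem monodromy}
We have $f_y=f$ for all $y\in T$.
\end{lem}
\begin{proof}
Take distinct $y_1,y_2\in T$ and let $J\subset\D\setminus\{x_0\}$ be the compact interval they bound. We will prove that the maps $f_y$ with $y\in J\cap T$ all agree on $\D\setminus J$. This suffices: by continuity we then get $f_{y_1}(y_2)=f_{y_2}(y_2)=f(y_2)$, and $y_2$ ranges over a dense set.

Apply Lemma \ref{lem product} to a thin box in $\CU$ around $\{x_0\}\times J$. It shows that our maps agree near $x_0$. In particular, after possibly reversing the coordinate on $\D'$, they are all increasing. Let $A\subset\D\setminus J$ be the largest open interval containing $x_0$ on which they agree. Suppose, for a contradiction, that $A$ has an endpoint $x_1\notin J$.

By continuity, $x_1'=f_y(x_1)$ does not depend on $y\in J\cap T$. Neither does the connected set $f_y(A\cup\{x_1\})$. This set contains $x_0'\notin f(J)$, and it avoids the two endpoints $f(y_i)=f_{y_i}(y_i)$ of $f(J)$ because $f_{y_i}$ is injective. Hence $x_1'\notin f(J)$.

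Choose a compact interval $I'$ disjoint from $f(J)$ with $x_1'$ in its interior. For $y\in J$ and $x$ near $x_1$, consider the following equation for $u\in I'$:
\begin{equation}\label{eq integrated}
\int_{x_1'}^{u}\kappa'(\xi,f(y))\,d\xi=\frac{c}{|\dot f(y)|}\int_{x_1}^x\kappa(\xi,y)\,d\xi .
\end{equation}
Both integrands are continuous and positive, and so is $|\dot f|$ on the compact set $J$. Thus there is an open interval $I\subset\D\setminus J$ around $x_1$ such that \eqref{eq integrated} has a unique solution $u=U(x,y)$ for all $(x,y)\in I\times J$. The function $U$ is continuous on $I\times J$ and strictly increasing in $x$. Integrating \eqref{eq jacobian} we get
$$U(x,y)=f_y(x)\quad\text{for all }x\in I,\ y\in J\cap T.$$

Now let $L$ be a wall whose endpoints $a,b$ lie in $I$. Then $y\mapsto(U(a,y),U(b,y))$ is a continuous path $J\to\CG'$. By Lemma \ref{lem leaf}, it sends the dense subset $J\cap T$ into the set of oriented walls. That set is closed and discrete, so the path is constant. The endpoints of such walls $L$ are dense in $I$, and hence $U(x,y)$ does not depend on $y$. Our maps therefore agree on $A\cup I$, contradicting the maximality of $A$.
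\end{proof}

\subsection*{Building the isometry}
Call a homeomorphism $\varphi:\D\to\D'$ {\em melodic} if it has the following two properties:
\begin{itemize}
\item It induces a note preserving bijection between the walls.
\item Whenever $(x,y)\in\CG$ crosses walls $L_1$ and $L_2$, its segment between them has the same length as the segment of $(\varphi(x),\varphi(y))$ between $\varphi(L_1)$ and $\varphi(L_2)$.
\end{itemize}
Viewing $\Pi$ and $\Pi'$ as groups of homeomorphisms of the circles, we let them act on the set of melodic homeomorphisms by pre- and post-composition.

Whether a geodesic crosses a wall, and the order in which it crosses two walls, can be read from the positions of the endpoints. So if $\varphi$ is melodic and $(x,y)\in\CU$, then $(x,y)$ and $(\varphi(x),\varphi(y))$ can be parametrized so that corresponding walls are crossed simultaneously. These parametrizations are unique up to a common shift. They define a continuous section $\sigma_\varphi:\CU\to\CD$ of $p$ with $q\circ\sigma_\varphi=\varphi\times\varphi$.

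\begin{lem}\label{lem finite index}
If $\varphi$ is melodic, then $\Pi\cap\varphi^{-1}\Pi'\varphi$ has finite index in $\Pi$, and $\Pi'\cap\varphi\Pi\varphi^{-1}$ has finite index in $\Pi'$.
\end{lem}
\begin{proof}
By uniqueness of lifts, the point $\sigma_\varphi(x_0,y_0)$ determines $\sigma_\varphi$ on $\{x_0\}\times(\D\setminus\{x_0\})$, and hence it determines $\varphi$. The melodic homeomorphisms thus embed $\Pi'$-equivariantly into a fiber of $p$, and so they form finitely many $\Pi'$-orbits. The group $\Pi$ permutes these orbits, and the stabilizer of $\Pi'\varphi$ is $\Pi\cap\varphi^{-1}\Pi'\varphi$. For the second claim, exchange the marimbas and use $\varphi^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
Every congruence $\Psi$ gives a continuous section $\CU\to\CD$, induced by $v\mapsto(v,d\Psi(v))$. We have to show that the images of these sections cover $\CD$. Each image is open and closed. The four endpoint maps on $\CD$ are continuous and open, so by Baire's theorem every component of $\CD$ contains a point $r_0$ as above. It is thus enough to find a congruence whose section passes through $r_0$.

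By Lemmas \ref{lem leaf} and \ref{lem monodromy}, the map $f$ induces a note preserving bijection between the walls, and $\mu_{s^y(x,y)}(L)=f(L)$ whenever $y\in T$ and $(x,y)$ crosses $L$. Hence $f$ satisfies the length condition for geodesics ending in $T$, and by continuity for all geodesics. So $f$ is melodic, and
$$\sigma_f(x_0,y_0)=s^{y_0}(x_0,y_0)=r_0.$$
Moreover, $f$ is a $C^1$ diffeomorphism, since it is one away from $x_0$ and away from $y_0$. By \eqref{eq jacobian} and the density of $T$ we have
\begin{equation}\label{eq scales}
(f\times f)^*\lambda'=c\cdot\lambda.
\end{equation}

Let $\Pi_0$ be the orientation preserving subgroup of $\Pi\cap f^{-1}\Pi'f$, and set $\theta(\gamma)=f\gamma f^{-1}$ for $\gamma\in\Pi_0$. By Lemma \ref{lem finite index}, $\Pi_0\bs\wt X$ and $\theta(\Pi_0)\bs\wt X'$ are closed orientable surfaces. For non-trivial $\gamma\in\Pi_0$, the map $f\times f$ sends $\CG_\gamma$ equivariantly onto $\CG'_{\theta(\gamma)}$. Thus \eqref{eq crofton} and \eqref{eq scales} give $\ell'(\theta(\gamma))=c\cdot\ell(\gamma)$.

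To find $c$, choose $\gamma\in\Pi_0$ whose axis crosses a wall $L$. The segment of this axis between $L$ and $\gamma L$ has length $\ell(\gamma)$. The segment of the axis of $\theta(\gamma)$ between $f(L)$ and $f(\gamma L)=\theta(\gamma)f(L)$ has length $\ell'(\theta(\gamma))$. Since $f$ is melodic, $c=1$.

The theorem of Otal and Croke now provides a $\theta$-equivariant isometry $\Psi:\wt X\to\wt X'$. Its boundary map agrees with $f$ on the attracting fixed points of elements of $\Pi_0$, and hence everywhere. Therefore $\Psi$ is a congruence. Its section is $\sigma_f$, which passes through $r_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm one} and \ref{thm classification}}\label{sec proofs}

With Proposition \ref{prop key} at hand, it only remains to produce duets. We keep the notation of Section \ref{sec duets} and begin by recalling the first statement.

\begin{named}{Theorem \ref{thm one}}
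Let $(X,\Gamma)$ and $(X',\Gamma')$ be marimbas. Suppose that $v\in T^1X$ has dense forward orbit and that $v'\in T^1X'$ has the same positive melody as $v$. Then there is a congruence which sends a lift of $v$ to a lift of $v'$.
\end{named}
\begin{proof}
Fix $z\in B$. By density there are $t_n\to\infty$ and $z_n\to z$ in $B$ with $\rho_{t_n}(v)=u_1(z_n)$. The melodies of $\rho_{t_n}(v)$ and $\rho_{t_n}(v')$ agree on $(-t_n,\infty)$. So for large $n$ we have $\rho_{t_n}(v')\in(\tau')^{-1}(z_n)$, and along a subsequence $\rho_{t_n}(v')=u_j'(z_n)$ with $j$ fixed. Passing to the limit with ($*$), we get $\mel(u_1(z))=\mel(u_j'(z))$. By \eqref{eq all or nothing}, the pairs $(u_1(z_n),u_j'(z_n))$ belong to $D$. Hence so does $(v,v')$, and Proposition \ref{prop key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm classification}]
It is clear that (1) implies (2).

Assume (2). An orbit which is dense in both directions passes through some $w=u_1(z)$ with $z\in B$. List the melody of $w$ in increasing order as $(t_i,\eta_i)_{i\in\Z}$, with $t_0=0$. For $n>1/\delta$, consider the motif with notes $\eta_{-n},\dots,\eta_n$, times $t_i-t_{-n}-\frac1n$ for $-n<i\le n$, and tolerance $\frac2n$. All vectors near $w$ play it, so it has positive frequency. Hence there is $w_n'\in\Sigma'$ whose $i$-th note, for $|i|\le n$, is $\eta_i$ and is played within $\frac2n$ of $t_i$. Since $\tau'$ is proper, a subsequence converges to some $w'\in\Sigma'$. By ($*$) we have $\mel(w')=\mel(w)$. So $(w,w')\in D$, and Proposition \ref{prop key} gives (3).

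Assume (3), and use the congruence to identify $\wt X'$ with $\wt X$. By Lemma \ref{lem walls}, both $\Pi$ and $\Pi'$ have finite index in $G$. The quotient by $\Pi\cap\Pi'$ is a common finite cover, which proves (4). Finally, (4) implies (1) because frequencies do not change under finite covers.

It follows that the marimbas isomelodic to $(X,\Gamma)$ are, up to isometry, the quotients of $\wt X$ by the torsion-free finite index subgroups of $G$. An isometry between two such marimbas lifts to an element of $G$ conjugating the subgroups, and conversely every such element descends to an isometry.
\end{proof}

\begin{rem}
A subgroup gives a marimba without repeated notes exactly when it acts transitively on the walls carrying each note. Also, $G$ is finitely generated and so has finitely many subgroups of each index. Thus an isomelodic class contains finitely many marimbas of each Euler characteristic, orientable or not.
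\end{rem}

\begin{proof}[Proof of Corollary \ref{cor measure}]
View $\Pi$ and $\Pi'$ as subgroups of $G$, of indices $m$ and $m'$. Comparing with a common cover gives $m/m'=\chi(X)/\chi(X')$. The group $G$ acts freely on $T^1\wt X$ outside a null set; let $P$ be a Borel fundamental domain. Choosing coset representatives, we get identifications up to null sets
$$T^1X\simeq P\times\{1,\dots,m\}\quad\text{and}\quad T^1X'\simeq P\times\{1,\dots,m'\},$$
under which the Liouville measures are products with the uniform measures. The melody depends only on the first coordinate. Conversely, by Theorem \ref{thm one}, a melody preserving map fixes the first coordinate almost everywhere. Such a map preserves the measures if and only if, over almost every point of $P$, all fibers of the induced map $\{1,\dots,m\}\to\{1,\dots,m'\}$ have the same size. This can be arranged exactly when $m'$ divides $m$.
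\end{proof}

\section{The quotient orbifold}\label{sec orbifold}

From now on $(X,\Gamma)$ is orientable of genus $g$. Let $G^+\subset G$ be the orientation preserving subgroup, and set
$$\CO=G^+\bs\wt X\quad\text{and}\quad d=[G^+:\Pi].$$
By Theorem \ref{thm classification}, the orientable marimbas isomelodic to $(X,\Gamma)$ come from the torsion-free finite index subgroups of $G^+$. Those of genus $g$ come from subgroups of index $d$.

The orbifold $\CO$ is closed and orientable. Say it has genus $h$ and $n$ cone points, of orders $m_1,\dots,m_n$. Each $m_i$ divides $d$, and the Riemann--Hurwitz formula reads
\begin{equation}\label{eq RH}
\frac{2g-2}{d}=2h-2+\sum_{i=1}^n\Big(1-\frac1{m_i}\Big)\ge2h-2+\frac n2 .
\end{equation}
It implies Hurwitz's bound $d\le84(g-1)$. We call $e=3h-3+n$ the {\em complexity} of $\CO$. Recall that the Teichm\"uller space of $\CO$ has real dimension $2e$.

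\begin{lem}\label{lem complexity}
If $d=2$ then $e=2g-1-h$, and if $d\ge3$ then $e\le g$. Moreover, $(X,\Gamma)$ has at most $e$ different notes.
\end{lem}
\begin{proof}
If $d=2$, then \eqref{eq RH} gives $n=2g+2-4h$. If $d=3$, then all $m_i$ equal $3$ and \eqref{eq RH} gives $e=g-1$. If $d\ge4$, then it gives $e\le\frac{4g-4}{d}+1-h\le g$.

The stabilizer in $G^+$ of a wall $L$ is infinite cyclic or infinite dihedral. As distinct walls are disjoint, $L$ projects either to a simple closed curve missing the cone points, or to a simple arc joining two cone points of order $2$. In the second case, replace the arc by the boundary of a thin neighborhood. We obtain disjoint simple closed curves, one for each $G^+$-orbit of walls, and each represents a translation along a wall in its orbit. In the complement of the cone points these curves are therefore essential, non-peripheral and pairwise non-isotopic. So there are at most $3h-3+n$ of them. Walls with different notes lie in different orbits.
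\end{proof}

\begin{lem}\label{lem rigid}
If $e\ge2g-1$, then every orientable marimba of genus $g$ isomelodic to $(X,\Gamma)$ is isometric to it. If in addition $(d,h)\ne(2,0)$, then every orientable marimba isomelodic to $(X,\Gamma)$ covers it.
\end{lem}
\begin{proof}
By Lemma \ref{lem complexity}, either $d=1$ or $(d,h)=(2,0)$. In the first case $G^+=\Pi$ and both claims follow. In the second, $G^+$ is generated by elements of order $2$. A homomorphism $G^+\to\Z/2\Z$ with torsion-free kernel is non-trivial on each of them, so $\Pi$ is the only torsion-free subgroup of index $2$.
\end{proof}

\section{Examples}\label{sec examples}

Both of our examples use the covering construction of \cite[Section 5]{BS}. The symmetry group is what lets us tell the resulting marimbas apart.

\subsection{Many marimbas with one note}
We construct the families in Example \ref{ex many}. Take a closed orientable hyperbolic surface of genus $2$. Write its fundamental group as
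$$\Pi=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1]=[a_2,b_2]\rangle,$$
where $a_1$ is represented by a simple closed geodesic $\Gamma$. Set $m=g-1$. A homomorphism from $\Pi$ to the symmetric group $S_m$ which sends $a_1$ to an $m$-cycle defines a connected cover of genus $g$ in which the preimage of $\Gamma$ is connected. All these hyperbolic marimbas are isomelodic.

For $z\in S_m$, let $\nu(z)$ be the number of pairs $(\alpha,\beta)$ in $S_m$ with $\alpha$ an $m$-cycle and $[\alpha,\beta]=z$. Then $\sum_z\nu(z)=(m-1)!\,m!$. By Cauchy--Schwarz, the number of our homomorphisms is at least
$$\sum_z\nu(z)^2\ge((m-1)!)^2\,m!.$$
A subgroup of index $m$ is the stabilizer of $1$ for exactly $(m-1)!$ transitive actions on $\{1,\dots,m\}$. So we have obtained at least $(m-1)!\,m!$ subgroups. By Hurwitz's bound, each has index at most $168m$ in $G$, and hence at most $168m$ conjugates in $G$. By Theorem \ref{thm classification}, we get at least $((m-1)!)^2/168$ isometry classes.

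\subsection{Two marimbas with $2g-2$ notes}
For $g=2$, Example \ref{ex sharp} is the family of \cite[Section 5.1]{BS}. We extend it to $g\ge3$.

Glue $g-1$ hyperbolic pairs of pants in a cycle, to get a torus with $g-1$ boundary components. Fold each boundary circle by a reflection, so that it becomes an arc between two cone points of order $2$. The result is a hyperbolic torus $\CO_0$ with $2g-2$ cone points. The $2g-2$ lengths and $2g-2$ twists parametrize its Teichm\"uller space. Label the $g-1$ gluing curves and the $g-1$ arcs with different notes. The orbifold group is
$$G_0=\langle a,b,x_1,\dots,x_{2g-2}\mid x_i^2,\ [a,b]x_1\cdots x_{2g-2}\rangle,$$
where $a$ represents one of the gluing curves.

There are two homomorphisms $G_0\to\Z/2\Z$ which are non-trivial on $a$ and on all the $x_i$. Their kernels $\Pi\ne\Pi'$ are torsion-free and define surfaces of genus $g$. Consecutive gluing curves bound an annulus containing two cone points, so both homomorphisms are non-trivial on every gluing curve. Hence, in both covers, the preimage of each labeled curve or arc is a single simple closed geodesic. We have two isomelodic hyperbolic marimbas with $2g-2$ notes.

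Their symmetry group satisfies $G^+=G_0$. Otherwise we would have $d\ge4$, and Lemma \ref{lem complexity} would give $2g-2\le e\le g$, which is false for $g\ge3$. Moreover, almost every $\CO_0$ has no orientation reversing isometry. Indeed, those which have one lie in the fixed sets of countably many anti-holomorphic automorphisms of Teichm\"uller space. For all other $\CO_0$ we get $G=G_0$. Then $\Pi$ and $\Pi'$ are distinct normal subgroups of $G$, so the two marimbas are not isometric.

\section{Proof of Theorem \ref{thm count}}\label{sec count}

The lower bound is Example \ref{ex many}. For the upper bound we count covers of $\CO$ by counting graphs on surfaces, a method used by Kahn and Markovi\'c \cite{KM} to count surface subgroups. A {\em rooted map} is a graph in a closed oriented surface whose complementary regions are disks, together with a distinguished oriented edge. We consider rooted maps up to orientation preserving homeomorphism. The following estimate is standard.

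\begin{lem}\label{lem maps}
There are at most $2E\cdot3^{4E+1}(4g)^{2g}$ rooted maps of genus $g\ge1$ with $E$ edges.
\end{lem}
\begin{proof}
Delete the edges dual to a spanning tree of the dual graph. What remains is a map $M$ with one face, consisting of a spanning tree and $2g$ further edges. Walk around this tree, writing an opening or a closing bracket at the first or second passage along each of its edges, and a dot at each end of one of the further edges. This word, together with a pairing of its $4g$ dots, determines $M$. There are fewer than $3^{2E+1}$ such words and at most $(4g)^{2g}$ pairings.

The deleted edges are disjoint chords in the face of $M$. They are determined by a second word, of length $2E$, with a dot for each side of the face and a bracket for each end of a chord. Finally, there are $2E$ choices for the root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm count}]
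By Section \ref{sec orbifold}, it suffices to bound the number of isomorphism classes of degree $d$ orbifold covers $X'\to\CO$ by connected surfaces. Choose a graph $K\subset\CO$ whose complement is a disk and whose vertices are the cone points, or a single point if there are none. It has at most $2h+n$ edges. Its preimage in $X'$ is a map of genus $g$, whose number $E$ of edges does not depend on the cover. By \eqref{eq RH} and Hurwitz's bound,
$$E\le d(2h+n)\le4(g-1)+4d\le340(g-1).$$
Root this map at a lift of a fixed oriented edge of $K$.

The rooted map determines the cover. Indeed, the projection from its oriented edges to those of $K$ commutes with reversing an edge, and with turning to the next edge around the initial vertex. These two operations generate a transitive action, so the projection is determined by the image of the root. Lemma \ref{lem maps} now gives $N(g)\le(Cg)^{2g}$ for a universal $C$. The estimate for $\log N(g)$ follows from Stirling's formula.
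\end{proof}

\section{Uniqueness}\label{sec generic}

To prove the last two theorems, we only need to ensure that $\CO$ has large complexity.

\begin{proof}[Proof of Theorem \ref{thm generic}]
Let $\CZ_g\subset\CM_g$ be the set of surfaces which cover a closed orientable hyperbolic orbifold of complexity at most $2g-2$. By \eqref{eq RH} and Hurwitz's bound, only finitely many degrees and signatures occur. Each orbifold group has finitely many subgroups of a given index. So $\CZ_g$ is the union of the images of finitely many analytic maps, defined on Teichm\"uller spaces of real dimension at most $4g-4$.

To see that $\CZ_g$ is closed, suppose that $X_i\in\CZ_g$ converge to $X\in\CM_g$. We may assume that they cover orbifolds $\CO_i$ of a fixed signature, with a fixed degree $m$. Every hyperbolic element in the group of $\CO_i$ has a power of exponent at most $m$ in the group of $X_i$. Its translation length is therefore bounded below independently of $i$. Cocompact Fuchsian groups of a given signature with such a lower bound form a compact set up to conjugacy \cite{Bers}. After passing to a subsequence and changing markings, the $\CO_i$ thus converge in Teichm\"uller space and the covers all correspond to the same subgroup. Then $X$ covers the limit orbifold, so $X\in\CZ_g$.

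If $X\notin\CZ_g$, then for every $\Gamma$ the orbifold $\CO$ has complexity $e\ge2g-1$. If moreover $X$ is not hyperelliptic, then $(d,h)\neq(2,0)$. We conclude by Lemma \ref{lem rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm notes}]
By Lemma \ref{lem complexity} we have $e\ge k$, and $(d,h)=(2,0)$ forces $e=2g-1$. Both claims now follow from Lemma \ref{lem rigid}.
\end{proof}

\end{document}
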